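\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Remark}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Tmix}{T_{\mathrm{mix}}}

\title{Mixing time and limit profile of the critical small-world network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the small-world network obtained from $(\mathbb{Z}/n\mathbb{Z})^d$ by adding edges with probabilities proportional to $\|x-y\|^{-s}$, at Kleinberg's exponent $s=d$ and in the window $s=d+\lambda/\log n$. Our main result is that for $d=2$ the random walk mixes in time of order $\log n$, without cutoff. The previous bound was $O(\log^4 n)$, the correct order being known for $d\ge3$. For $d=1$ the order is $\log^2 n$. In every dimension we also determine the limit profile from a typical vertex: the distance to equilibrium stays at $1$ until an entropic time, jumps, and then follows that of an explicit L\'evy process. The upper bound rests on an isoperimetric inequality, by which every large connected set with small boundary is close to a union of mesoscopic boxes.
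\end{abstract}
\maketitle

\section{Introduction}

A few random long edges can completely change the way a random walk spreads over a lattice. In the small-world networks of Kleinberg \cite{Kle}, each vertex receives a bounded number of such edges, and their probability decays like the $s$-th power of their length. The value $s=d$ is special. There the edges are shared equally among all dyadic scales, and only there is decentralised routing fast.

Dyer, Galanis, Goldberg, Jerrum and Vigoda \cite{DGGJV} showed that the random walk has a phase transition at the same point. For $d=2$ they proved that the mixing time is $\Theta(\log n)$ if $s<2$, is $O(\log^4 n)$ if $s=2$, and is $n^{\Omega(1)}$ if $s>2$. This left open the order at the critical exponent. Baran, Hermon, \v{S}arkovi\'c, Sly and Sousi \cite{BHSSS} recently solved the analogous problem for $d\ge3$, where the order is $\log n$ and there is no cutoff. Here we settle the original planar problem, as well as the case $d=1$. Away from criticality, we refer to \cite{AL} for $d=1$, $s=0$, and to \cite{BBY,CS,MS} for long-range percolation with $s>d$.

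\subsection{Model and main results}
Fix $d\ge1$, $\beta>0$ and $\lambda\in\mathbb{R}$. Let $\T_n=(\mathbb{Z}/n\mathbb{Z})^d$ and $\T=(\mathbb{R}/\mathbb{Z})^d$, and on both tori write $\|\cdot\|$ for the $\ell^1$-distance to the origin. Set $s=d+\lambda/\log n$ and
\[
p(z)=\frac{\beta}{Z}\,\|z\|^{-s}\,\one\{\|z\|\ge2\},\qquad Z=\sum_{z\in\T_n,\ \|z\|\ge2}\|z\|^{-s}.
\]
The graph $G$ on $\T_n$ contains all nearest-neighbour edges. In addition, each pair $\{x,y\}$ is independently joined by a \emph{shortcut} with probability $p(x-y)$. We write $\mathbf P$ for the law of $G$, and $\bar d=2d+\beta$ for the mean degree. The critical model of \cite{DGGJV} has $\beta=1$ and $\lambda=0$.

Let $(X_t)_{t\ge0}$ be the lazy simple random walk on $G$, with kernel $P$. Put $\vol(S)=\sum_{x\in S}\deg(x)$, so that the stationary measure is $\pi(x)=\deg(x)/\vol(\T_n)$. The distance to equilibrium and the \textbf{mixing time} are
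\[
\Delta_t(x)=\|P^t(x,\cdot)-\pi\|_{\TV},\qquad \Tmix(\eta)=\min\{t\colon \max_x\Delta_t(x)\le\eta\}.
\]

\begin{thm}\label{thm:mix}
Let $a_n=\log n$ if $d\ge2$, and $a_n=\log^2n$ if $d=1$. There are $c,C>0$, depending only on $d,\beta,\lambda$, such that for every fixed $\eta\in(0,1/4]$, with high probability,
\[
c\,a_n\log(1/\eta)\le \Tmix(\eta)\le C\,a_n\log(1/\eta).
\]
In particular, there is no cutoff.
\end{thm}

From a typical vertex we can compute the distance exactly. Two limiting objects appear. The first is the local limit $\U$ of $G$. Start from $\mathbb{Z}^d$, give every vertex an independent Poisson$(\beta)$ number of shortcuts, each leading to the origin of a new copy of $\mathbb{Z}^d$, and iterate. For the lazy walk on $\U$, let $M_t$ be the number of shortcuts separating $X_t$ from $X_0$. By Lemma~\ref{lem:constants}, the \textbf{entropy} and the \textbf{speed}
\begin{equation}\label{eq:hv}
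h=\lim_{t\to\infty}-\frac1t\log P^t(X_0,X_t),\qquad v=\lim_{t\to\infty}\frac{M_t}{t}
\end{equation}
are positive constants, which depend only on $d$ and $\beta$.

The second object is the pure-jump L\'evy process $(Y_u)_{u\ge0}$ on $\T$, started at $0$, with jump intensity $\|w\|^{-d}\,dw$. Define
\[
D(u)=\|\mathrm{Law}(Y_u)-\mathrm{Leb}\|_{\TV},\qquad \kappa=\frac{(d-1)!}{2^d}\cdot\frac{\lambda}{e^\lambda-1},
\]
where the last fraction is $1$ if $\lambda=0$. For $u>0$ we have $0<D(u)<1$, because $Y_u$ has a density (Proposition~\ref{prop:unfolded}) and non-zero Fourier coefficients. Also $D(u)\le e^{-cu}$, because the jump intensity dominates a multiple of Lebesgue measure.

\begin{thm}\label{thm:profile}
Let $d\ge1$ and $\tau>0$. In $\mathbf P$-probability,
\[
\Delta_{\lfloor\tau\log n\rfloor}(0)\longrightarrow
\begin{cases}1&\text{if }\tau<d/h,\\ D(\kappa v\tau)&\text{if }\tau>d/h.\end{cases}
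\]
\end{thm}

The geometric input is a description of the sets that expand poorly. Cut $\mathbb{Z}/n\mathbb{Z}$ into arcs with lengths in $[n^{9/10},3n^{9/10}]$, and call the products of these arcs \textbf{boxes}. Let $\partial S$ be the set of edges of $G$ leaving $S$. The \textbf{defect} of $S$ is its distance from the nearest union of boxes:
\[
\df(S)=\sum_{B\text{ box}}\min\{\vol(B\cap S),\vol(B\setminus S)\}.
\]

\begin{thm}\label{thm:iso}
Let $d\ge1$. For every $\delta>0$ there is $C_\delta$ such that, with high probability, all sets $S$ that are connected in $G$ satisfy
\[
\df(S)\le\delta\vol(S)+C_\delta\big(|\partial S|+\log n\big).
\]
\end{thm}

\begin{obs}
For $d\ge3$ and $s=d$, the order of the mixing time and the absence of cutoff are due to \cite{BHSSS}. We are not aware of an earlier version of Theorem~\ref{thm:profile} in any dimension. Its jump occurs at a time independent of $\lambda$. The size of the jump tends to $1$ as $\lambda\to-\infty$ and to $0$ as $\lambda\to+\infty$. We do not determine the profile from the worst starting point, nor the behaviour at $\tau=d/h$.
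\end{obs}

\subsection{Overview of the proof and related work}
Our strategy resembles the one that Mitsche and Scali \cite{MS}, building on \cite{CS}, used for diffusive long-range percolation. One first proves isoperimetry on a well-behaved core. One then allocates the volume outside the core without losing a logarithmic factor, simultaneously for all large connected sets. Their core is the giant component of a truncated model. Ours is the union of the bounded cells that carry about the expected number of very long shortcuts. A related decomposition appears in \cite{BKW}. On the core we combine symmetrisation with the union bound over connected sets of Bilu and Linial \cite{BL}.

The conductance method cannot finish the proof. Half of the torus has conductance of order $1/\log n$, so that method gives at best $\log^2n$. Instead, we apply Theorem~\ref{thm:iso} to the level sets of a Green function. These sets are connected, a fact exploited in \cite{LMS,DR}. Their boundaries are small on average, by an entropy inequality of the kind used in \cite{BDKY}. The highest level sets are the delicate ones when $d=2$, since a region without shortcuts can hold the walk for a time of order $\log n$. We control them by a discrete version of the estimate of Brezis and Merle \cite{BM}. As a result, the walk equilibrates inside boxes in time $O(\log n)$ from any vertex, and this reduces Theorem~\ref{thm:mix} to Theorem~\ref{thm:profile}.

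For Theorem~\ref{thm:profile} we compare $G$ with a tree of copies of a truncated model. Entropic times on tree-like graphs go back to \cite{BLPS,HSS}, and our lower bound on the entropy borrows from Kaimanovich's ray approximation \cite{Kai}. Profiles with a jump followed by a continuous decay have been found in other models, for instance in \cite{CQ}.

\medskip
\noindent\textbf{Notation.} The \textbf{annealed law} is $\mathbb P(\cdot)=\mathbf E[\deg(0)P_0(\cdot)]/\bar d$, where $P_0$ is the law of the walk from $0$. By translation invariance, the graph seen from the walker is stationary and reversible under $\mathbb P$. Since all degrees are at least $2d$, we have $\mathbf P\le C\,\mathbb P$ on events of $G$, and
\begin{equation}\label{eq:average}
\mathbf E\Big[\sum_x\pi(x)\Psi(G-x)\Big]\le C\,\mathbb E[\Psi(G)]\qquad\text{for all }\Psi\ge0.
\end{equation}
We write $\|\nabla f\|_q^q=\sum_{\{x,y\}\in G}|f(x)-f(y)|^q$. An event holds with high probability (w.h.p.) if its probability tends to $1$ as $n\to\infty$, and $n$ is always large. Constants $c,C$ may change from line to line and may depend on $d,\beta,\lambda$. In Section~\ref{sec:unfolded} they may also depend on $\eps$ and $\tau$.

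\medskip
\noindent\textbf{Organisation.} Section~\ref{sec:prelim} gathers elementary estimates, and Section~\ref{sec:lower} gives the lower bound. In Section~\ref{sec:unfolded} we find the entropic time and the annealed limit. Section~\ref{sec:prep} constructs the core and proves the allocation estimate. In Section~\ref{sec:upper} we deduce Theorems~\ref{thm:iso} and~\ref{thm:profile}, and then Theorem~\ref{thm:mix} for $d\ge2$. Section~\ref{sec:d1} treats $d=1$.

\section{Preliminary results}\label{sec:prelim}

\subsection{Tilings}
There are at most $n^{d/10}$ boxes. Given an integer $\ell$, we cut each arc defining them into arcs with lengths in $[\ell,2\ell]$. The products of these shorter arcs are called \textbf{cells}. A cell is \emph{cut} by $S$ if it meets both $S$ and $S^c$. Such a cell contains a lattice edge of $\partial S$, so at most $|\partial S|$ cells are cut.

Let $\Pi(x,\cdot)=\pi(\cdot\mid B)$, where $B$ is the box containing $x$. This kernel is reversible with respect to $\pi$, and
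\[
\frac12\sum_x\deg(x)\,|\one_S-\Pi\one_S|(x)=\sum_B\frac{\vol(B\cap S)\vol(B\setminus S)}{\vol(B)}\le\df(S).
\]
Hence, for a probability measure $\mu=f\deg$,
\begin{equation}\label{eq:coarea}
\|\mu-\mu\Pi\|_{\TV}\le\int_0^\infty\df(\{f>a\})\,da,\qquad \int_0^\infty|\partial\{f>a\}|\,da=\|\nabla f\|_1 .
\end{equation}

\subsection{The entropy method}
Write $\Ent(\mu)=\sum_x\mu(x)\log(\mu(x)/\pi(x))\ge0$.

\begin{lem}\label{lem:entropy}
Every probability measure $\mu=f\deg$ satisfies $\|\nabla f\|_1^2\le2\big(\Ent(\mu)-\Ent(\mu P)\big)$.
\end{lem}
\begin{proof}
The function $m(y,z)=\deg(y)P(y,z)$ is symmetric, and $\mu P=(Pf)\deg$. The difference of entropies is therefore the relative entropy of the probability measure $m(y,z)f(z)$ with respect to $m(y,z)Pf(y)$. By laziness, the $\ell^1$-distance between these two measures is
\[
\frac12\sum_y\sum_{z\sim y}\big(|f(z)-Pf(y)|+|f(y)-Pf(y)|\big)\ge\|\nabla f\|_1 .
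\]
Pinsker's inequality gives the claim.
\end{proof}

\subsection{Auxiliary lemmas}
The sphere of radius $k$ in $\mathbb{Z}^d$ has $(1+o(1))2^dk^{d-1}/(d-1)!$ points. It follows that
\begin{equation}\label{eq:kernel}
Z\sim\frac{e^{-\lambda}\log n}{\kappa},\qquad \frac{c}{\|z\|^d\log n}\le p(z)\le\frac{C}{\|z\|^d\log n}\quad(\|z\|\ge2).
\end{equation}
Given $\eps\in(0,1/10]$, we call a shortcut \textbf{far} if its length is at least $n^{1-\eps}$. The mean number $\beta_\eps$ of far shortcuts at a vertex tends to $\rho\beta$, where
\[
\rho=\int_{1-\eps}^1e^{-\lambda a}\,da\Big/\int_0^1e^{-\lambda a}\,da>0.
\]
Degrees have exponential tails, uniformly in $n$. In particular, w.h.p.\ they are all at most $\log^2n$.

We will twice take a union bound over trees. By Cayley's formula, the expected number of trees with $k$ vertices in $G$ is at most $n^d\bar d^{\,k-1}k^{k-2}/k!\le n^d(e\bar d)^k$. In the multigraph obtained by contracting the cells, the same count gives
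\begin{equation}\label{eq:trees}
n^d\big(e\bar d(2\ell)^d\big)^k .
\end{equation}

\begin{lem}\label{lem:small}
W.h.p., every connected set $S$ with $|S|\le\log n$ satisfies
\[
\vol(S)\le|\partial S|+2(d+1)|S|+C\log n/\log\log n .
\]
\end{lem}
\begin{proof}
By \eqref{eq:kernel}, the $k$ largest values of $p$ add up to at most $C\log(k+1)/\log n$. So a set of $k\le\log n$ vertices spans at most $C\log\log n$ shortcuts on average. Given a spanning tree of the set, the probability that it spans $m$ further shortcuts is at most $(C\log\log n)^m/m!$. For $m=\lceil A\log n/\log\log n\rceil$ this equals $n^{-A+o(1)}$. The expected number of trees with at most $\log n$ vertices is at most $n^C$. Taking $A$ large, w.h.p.\ each of our sets spans at most $d|S|+|S|+m$ edges.
\end{proof}

The Efron--Stein inequality states that any function $\Psi$ of the graph satisfies
\begin{equation}\label{eq:ES}
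\mathrm{Var}(\Psi)\le\sum_{\{x,y\}}p(x-y)\,\mathbf E\big[(\Psi(G\cup xy)-\Psi(G\setminus xy))^2\big].
\end{equation}

\begin{lem}\label{lem:conc}
Let $1\le t\le\log^2n$. W.h.p., for all boxes $B,B'$, each of the quantities
\[
\vol(B),\qquad J_t(B,B')=\sum_{x\in B}\deg(x)P^t(x,B'),\qquad\sum_{x\in B}\deg(x)\Delta_t(x)
\]
is within $n^{2d/3}$ of its mean. In particular, $\vol(B)=(1+o(1))\bar d|B|$ uniformly in $B$.
\end{lem}
\begin{proof}
The walks on $G\cup xy$ and $G\setminus xy$ can be coupled to agree until they visit $x$ or $y$. By stationarity, in $G\setminus xy$,
\[
\sum_z\deg(z)P_z(\text{the walk visits }\{x,y\}\text{ before time }t)\le t\,(\deg(x)+\deg(y)).
\]
Adding the edge also changes two degrees by one, and changes $\pi$ by at most $2/\vol(\T_n)$ in total variation. By \eqref{eq:ES}, each quantity has variance at most $Ct^2n^d$. We conclude by Chebyshev's inequality and a union bound over at most $n^{d/5}$ pairs of boxes.
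\end{proof}

\section{The lower bound on the mixing time}\label{sec:lower}

The walk is slowed down by the scarcity of shortcuts of length comparable to $n$.

\begin{proof}[Proof of Theorem~\ref{thm:mix}, lower bound for $d\ge2$]
Let $\chi(x)=e^{2\pi ix_1/n}$. By \eqref{eq:kernel},
\[
\mathbf E\|\nabla\chi\|_2^2\le Cn^{d-2}\Big(1+\sum_zp(z)\|z\|^2\Big)\le Cn^d/\log n .
\]
The variance of $\|\nabla\chi\|_2^2$ is at most $Cn^d$. Thus $\langle(I-P)\chi,\chi\rangle_\pi\le C/\log n$ w.h.p. Moreover, $\pi(\chi)\to0$ in probability by Lemma~\ref{lem:conc}. The spectrum of $P$ lies in $[0,1]$, so Jensen's inequality gives, for all $t$,
\[
(1-C/\log n)^t\le\langle P^t\chi,\chi\rangle_\pi\le2\max_x\Delta_t(x)+|\pi(\chi)|^2 .
\]
At $t=\Tmix(\eta)$ the right-hand side is w.h.p.\ at most $3\eta\le3/4$, and the bound follows.
\end{proof}

\section{The unfolded model}\label{sec:unfolded}

This section proves the following facts about the walk from a typical vertex.

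\begin{prop}\label{prop:unfolded}
Let $\tau>0$, $t=\lfloor\tau\log n\rfloor$ and $t_0=\lceil(d/h)\log n\rceil$.
\begin{enumerate}
\item If $\tau<d/h$, then $\Delta_t(0)\to1$ in probability.
\item $\mathbb E[\Ent(P^{t_0}(0,\cdot))]=o(\log n)$.
\item $Y_{\kappa v\tau}$ has a density $q$, and the function $w\mapsto n^d\,\mathbb P(X_t=\lfloor nw\rfloor)$ converges to $q$ in $L^1(\T)$.
\end{enumerate}
\end{prop}

Fix $\eps$, and let the truncated model $G^-$ be $G$ without its far shortcuts. The \textbf{unfolded graph} $\U_n$ is built from a copy of $G^-$ rooted at $0$. Every vertex receives an independent Poisson$(\beta_\eps)$ number of \emph{child edges}, each leading to the vertex $0$ of a new independent copy of $G^-$, and so on. The child edges carry independent labels with law
\[
\nu(z)=\beta_\eps^{-1}p(z)\,\one\{\|z\|\ge n^{1-\eps}\}\le Cn^{-d(1-\eps)} .
\]
The projection $\phi\colon\U_n\to\T_n$ is the identity on the first copy. If a copy hangs from $w$ by an edge with label $z$, then $\phi$ sends its vertex $y$ to $\phi(w)+z+y$. Walks on $\U_n$ and $\U$ start at the root, and we bias these graphs by the degree of the root, as we did for $G$.

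\begin{lem}\label{lem:coupling}
Let $1\le t\le\log^2n$. Two conditionally independent $t$-step walks on $G$ can be coupled with two such walks on $\U_n$ so that the following holds outside an event of probability at most $n^{-d(1-\eps)+o(1)}$. The map $\phi$ sends the walks on $\U_n$ to those on $G$, is injective on the visited vertices, and preserves their degrees.
\end{lem}
\begin{proof}
First ignore the bias. Run the two walks on $\U_n$ in turn, revealing the edges at a vertex when it is first visited. A vertex is \emph{seen} if it is visited or adjacent to a visited vertex.

We build $G$ at the same time. When $w$ is first visited and $x=\phi(w)$, the undecided pairs at $x$ are the pairs $\{x,x+z\}$ with $x+z$ not yet visited. If $\|z\|<n^{1-\eps}$, we copy the state of $\{w,w+z\}$, which has not been revealed before. For the other $z$, the numbers of child edges at $w$ with label $z$ are independent Poisson$(p(z))$ variables. We couple them with Bernoulli$(p(z))$ variables, which fails with probability at most $\sum p(z)^2\le Cn^{-d(1-\eps)}$.

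As long as there is no such failure and $\phi$ is injective on the seen vertices, $\phi$ maps the neighbours of each visited $w$ bijectively to those of $\phi(w)$. The walks can then move together. Otherwise we continue the two constructions independently.

The set of seen vertices is independent of the labels, and its size has second moment at most $Ct^2$. Distinct vertices of one copy have distinct projections. For vertices in different copies, the difference of the projections contains some label with coefficient $\pm1$, so it vanishes with probability at most $\max\nu$. The total failure probability is thus at most $Ct^2n^{-d(1-\eps)}$.

Finally, both root degrees have mean $\bar d$ and exponential tails, and they agree when the coupling succeeds. The bias therefore multiplies the error by at most $\log^2n$ and adds $o(n^{-d})$.
\end{proof}

The next lemma replaces transience of the lattice, which is not available for $d\le2$.

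\begin{lem}\label{lem:return}
For $1\le t\le\log^2n$ we have $\mathbb P(X_t=0)\le Ct^{-3}$.
\end{lem}
\begin{proof}
Tile every copy in $\U_n$ by cells, with $\ell=\lceil t^{1/(4d+4)}\rceil$. Let $U$ be the set of vertices of degree at most $\ell$ whose cell has at least two child edges.

The child edges of a cell can be revealed when the walk first enters it. Without the bias, the walk therefore meets a cell with fewer than two of them by time $t$ with probability at most $Cte^{-c\ell}$. By Cauchy--Schwarz, a bound of the same form holds with the bias. By stationarity on $G$, such a bound also holds for meeting a vertex of degree larger than $\ell$. Lemma~\ref{lem:coupling} gives
\[
\mathbb P(X_t=0)\le n^{-d/2}+Cte^{-c\ell}+\mathbb E\big[\|P_U\|^t\big],
\]
where $P_U$ is the kernel of the walk on $\U_n$ killed outside $U$, acting on $\ell^2(U,\deg)$.

Suppose that a finite set $S\subseteq U$ contains $a$ cells and cuts $b$ cells. The cells contained in $S$ have at least $2a$ child edges. Child edges form a forest on the cells, so at most $a+b$ of them have both ends in $S$. Hence
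\[
|\partial S|\ge b+(a-b)_+\ge\tfrac12(a+b)\ge\iota\vol(S),\qquad\text{where }\iota=\big(2\ell(2\ell)^d\big)^{-1}.
\]
Cheeger's inequality \cite[Section 6.2]{LP} yields $\|P_U\|\le1-\iota^2/4$. Thus $\|P_U\|^t\le e^{-c\sqrt t}$, and the lemma follows.
\end{proof}

Mark the lattice edges by their directions, and declare each shortcut of $\U$ far independently with probability $\rho$. For fixed $r$, the marked ball of radius $r$ around $0$ in $G$ converges in total variation to the corresponding ball in $\U$. To see this, explore the ball and use $\max p\to0$. The numbers of far and other shortcuts at a new vertex are asymptotically independent and Poisson. The probability that one of them ends within lattice distance $2r$ of a vertex already found tends to $0$. The convergence also holds for the biased laws, by uniform integrability.

\begin{lem}\label{lem:constants}
The limits in \eqref{eq:hv} exist almost surely and in $L^1$, and they are positive constants.
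\end{lem}
\begin{proof}
As a local limit of finite graphs, $\U$ is unimodular. The walk is therefore stationary and reversible under the biased law. It is ergodic if all events invariant under re-rooting are trivial \cite[Section 4]{AldLy}. Such an event is invariant under translations of the first copy of $\mathbb{Z}^d$. Under the unbiased law, the graphs hanging from the vertices of this copy are i.i.d., so the event is indeed trivial. Both $M_t$ and $-\log P^t(X_0,X_t)$ are non-negative, integrable and subadditive, so Kingman's theorem gives the limits.

Letting $n\to\infty$ in Lemma~\ref{lem:return} shows that $\U$ is almost surely transient. Each side of a shortcut contains a graph with the unbiased law of $\U$, so both sides are transient. The walk from either endpoint thus has a positive chance of never crossing the shortcut. By stationarity and reversibility, each of the first $t$ steps is the only crossing of some shortcut with probability at least $c>0$, where $c$ does not depend on $t$. Hence $v\ge c$.

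The Varopoulos--Carne bound \cite[Section 13.2]{LP} states that
\[
P^t(x,y)\le2\sqrt{\deg(y)/\deg(x)}\,\exp\big(-\mathrm{dist}(x,y)^2/(2t)\big).
\]
Taking logarithms and expectations gives $h\ge v^2/2$.
\end{proof}

We return to $G$. For a walk of $t\le\log^2n$ steps, let $W$ be the list of far shortcuts crossed an odd number of times, ordered and oriented according to their first crossings. When the coupling of Lemma~\ref{lem:coupling} succeeds, $W$ is the projection of the sequence of child edges leading from the root to the endpoint of the walk on $\U_n$. For an interval $I\subseteq[0,t]$, let $N(I)$ be the number of edges of $W$ first crossed during $I$.

\begin{lem}\label{lem:speed}
With the maximum taken over $t\le\log^2n$ and intervals $I\subseteq[0,t]$ of $m$ steps,
\[
\lim_{m\to\infty}\limsup_{n\to\infty}\ \max_{t,I}\ \mathbb E\big|N(I)/m-\rho v\big|=0 .
\]
In particular, $|W|/t\to\rho v$ in probability when $t=\lfloor\tau\log n\rfloor$.
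\end{lem}
\begin{proof}
Let $I=[a,a+m]$, and let $\widetilde N(I)$ count the far shortcuts crossed an odd number of times during $I$. Then $|N(I)-\widetilde N(I)|$ is at most the number of edges crossed both during $I$ and outside $I$. This is at most the number of $i\in[a,a+m)$ such that $X_i=X_j$ for some $j\in[0,a]\cup[a+m,t]$. By stationarity and Lemma~\ref{lem:return}, its mean is at most
\[
1+C\sum_{a<i<a+m}\big((i-a)^{-2}+(a+m-i)^{-2}\big)\le C .
\]
The law of $\widetilde N(I)$ does not depend on $a$. As $n\to\infty$, it converges to that of a Binomial$(M_m,\rho)$ variable. Lemma~\ref{lem:constants} gives the first claim. The second follows by splitting $[0,t]$ into intervals of $m$ steps.
\end{proof}

In the rest of the section we use that, by stationarity, $L_i=\log(2\deg(X_i))$ satisfies
\begin{equation}\label{eq:L}
\mathbb E[L_i^2]\le C,\qquad\text{while}\qquad -\log P^{b-a}(X_a,X_b)\le\sum_{a\le i<b}L_i .
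\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:unfolded}(1)]
By local convergence, \eqref{eq:L} and Lemma~\ref{lem:constants},
\begin{equation}\label{eq:block}
\limsup_{n\to\infty}\mathbb E\big|\log P^m(X_0,X_m)+hm\big|=o(m)\qquad\text{as }m\to\infty .
\end{equation}
Split $[0,t]$ into intervals of $m$ steps. Subadditivity and stationarity give
\begin{equation}\label{eq:SMB}
\mathbb P\big(P^t(0,X_t)\ge e^{-(h+\eta)t}\big)\to1\qquad\text{for every }\eta>0 .
\end{equation}
If $h\tau<d$, almost all of the mass of $P^t(0,\cdot)$ thus lies on at most $n^{d-c}$ vertices. As the degrees are at most $\log^2n$, these vertices have $\pi$-measure $o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unfolded}(2)]
Take $\tau<d/h$, and choose $\eps$ with $h\tau<d(1-2\eps)$. Let $H$ denote Shannon entropy conditional on $G$, averaged under $\mathbb P$. We show that $X_t$ nearly determines $W$, and that $W$ nearly determines a skeleton of the path.

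\emph{Step 1: $H(W\mid X_t)=o(t)$.} Let $W'$ be a conditionally independent copy of $W$ given $(G,X_t)$. Write $\mathbb P^{(2)}$ for the annealed law of two conditionally independent walks $X,X'$ from $0$. By \eqref{eq:SMB},
\[
\mathbb P(W\ne W')\le o(1)+n^{d(1-2\eps)}\,\mathbb P^{(2)}\big(X_t=X_t',\ W(X)\ne W(X')\big).
\]
The last event is impossible when the coupling of Lemma~\ref{lem:coupling} succeeds, because the two walks on $\U_n$ would have the same endpoint. Hence $\mathbb P(W\ne W')\to0$.

Let $\zeta$ be the conditional probability, given $(G,X_t)$, of the observed value of $W$. We have just shown that $\mathbb E[\zeta]\to1$. Also, $\zeta$ is at least the probability of the observed path, so $-\log\zeta\le\sum_{i<t}L_i$. By Cauchy--Schwarz,
\[
H(W\mid X_t)=\mathbb E[-\log\zeta]\le\log2+Ct\,\mathbb P(\zeta<1/2)^{1/2}=o(t).
\]

\emph{Step 2: $H(W)\ge(h-o(1))t$.} Fix $m$, and let $k=\lfloor t/m\rfloor$ and $\Sigma=(X_m,X_{2m},\dots,X_{km})$. By the Markov property and stationarity,
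\[
H(\Sigma)=k\,\mathbb E[-\log P^m(X_0,X_m)].
\]
Put $I_j=[(j-1)m,jm]$ and $b_j=N(I_j)$. Let $a_j$ be the number of steps of $I_j$ that follow the last of these $b_j$ first crossings, with $a_j=m$ if $b_j=0$.

If $b_j>0$, then $X_{jm-a_j}$ is the head of edge number $b_1+\dots+b_j$ of $W$. If $b_j=0$, it equals $X_{(j-1)m}$. Both $a_j$ and $b_j$ take at most $m+1$ values. The chain rule and Gibbs' inequality therefore give
\[
H(\Sigma\mid W)\le\sum_{j\le k}\Big(2\log(m+1)+\mathbb E\big[-\log P^{a_j}(X_{jm-a_j},X_{jm})\big]\Big).
\]
By \eqref{eq:L} and Cauchy--Schwarz, the last expectation is at most $C\sqrt{m\,\mathbb E[a_j]}$. Apply Lemma~\ref{lem:speed} to the final $\lfloor\sqrt m\rfloor$ steps of $I_j$. It shows that $\limsup_n\max_j\mathbb E[a_j]=o(m)$. Now use $H(W)\ge H(\Sigma)-H(\Sigma\mid W)$ and \eqref{eq:block}, and let first $n\to\infty$ and then $m\to\infty$.

\emph{Step 3.} The two steps yield $H(X_t)\ge H(W)-H(W\mid X_t)\ge(h-o(1))t$. Since $\Ent$ decreases along the walk and $t\le t_0$,
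\[
\mathbb E[\Ent(P^{t_0}(0,\cdot))]\le\mathbb E[\log\vol(\T_n)]-H(X_t)\le(d-h\tau+o(1))\log n .
\]
It remains to let $\tau\uparrow d/h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unfolded}(3)]
Let $u=\kappa v\tau$. By Lemma~\ref{lem:coupling}, $X_t$ is within total variation distance $o(1)$ of
\[
V+Z_1+\dots+Z_N .
\]
Here $V$ is the total displacement of the steps made inside copies of $G^-$, and the $Z_i$ are the labels between the root and the endpoint. Thus $\|V\|\le tn^{1-\eps}=o(n)$. Given $(V,N)$, the $Z_i$ are i.i.d.\ with law $\nu$. Moreover, $N\le t$, and $N/t\to\rho v$ by Lemma~\ref{lem:speed}.

Fix a small $\eta>0$. By \eqref{eq:kernel}, we have $\rho vt\,\nu(z)=(1+o(1))u\|z\|^{-d}$ uniformly over $\|z\|\ge\eta n$. The points $Z_i/n$ of norm at least $\eta$ therefore converge to a Poisson process with intensity $u\|w\|^{-d}\one\{\|w\|\ge\eta\}\,dw$. The norms of the other points have expected sum at most $C\eta$. Letting $\eta\to0$ shows that $X_t/n$ converges in law to $Y_u$.

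To obtain convergence in $L^1$, spread each lattice distribution over cubes of side $1/n$. The limiting probability that no $Z_i/n$ has norm at least $\eta$ tends to $0$ with $\eta$, since $\int_{\T}\|w\|^{-d}dw=\infty$. If there is such a point, condition on the index of the first one, on $(V,N)$ and on all other labels. The density of this point converges in $L^1$ to a multiple of $\|w\|^{-d}\one\{\|w\|\ge\eta\}$. So, up to a small $L^1$ error, the density of $X_t/n$ is a mixture of translates of one fixed integrable function. By the Kolmogorov--Riesz theorem, these densities are relatively compact in $L^1(\T)$. The weak limit identifies every limit point.
\end{proof}

\section{Preparation for the upper bound}\label{sec:prep}

From now on $\eps=1/10$, and $F$ is the set of far shortcuts. For an edge set $E$, let $e_E(S)$ be the number of its edges inside $S$, and let $\deg_E(S)$ be the number of their endpoints in $S$, counted over all edges of $E$. For deterministic $S$, put $\bar e(S)=\mathbf E[e_F(S)]$.

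Fix $\delta\in(0,1)$. A cell $Q$ is \textbf{good} if
\[
\vol(Q)\le4\bar d|Q|\qquad\text{and}\qquad\deg_F(Q)\ge(\beta_\eps-\delta)|Q| .
\]
The \textbf{core} $\K$ is the union of the good cells.

\begin{thm}\label{thm:alloc}
If $\ell=\ell(\delta)$ is large enough, then the following hold w.h.p.
\begin{enumerate}
\item Every union $S$ of good cells satisfies $e_F(S)\le\bar e(S)+2\delta|S|$.
\item Every box $B$ satisfies $\vol(B\setminus\K)\le\delta|B|$.
\item Every connected set $S$ that meets $k$ cells satisfies $\vol(S\setminus\K)\le\delta\ell^dk+C_\delta\log n$.
\end{enumerate}
\end{thm}

Part (3) is the allocation estimate. Apart from an amount $O(\log n)$, the volume of $S$ outside the core can be shared among the cells met by $S$, with at most $\delta\ell^d$ going to each.

\subsection{Edges inside the core}
There are too many sets for a direct union bound, because $p$ is very inhomogeneous. Symmetrisation reduces the question to connected sets.

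\begin{proof}[Proof of Theorem~\ref{thm:alloc}(1)]
Let $F'$ be an independent copy of $F$. Put $E=F\triangle F'$ and $\sigma(S)=e_F(S)-e_{F'}(S)$. Given $E$, the variable $\sigma(S)$ is a sum of independent uniform signs, one for each edge of $E$ inside $S$.

Suppose that $G$ has a set $S$ violating (1), and fix one. Since $|S|\ge\ell^d$, Chebyshev's and Markov's inequalities give, for large $\ell$,
\[
\mathbf P\big(e_{F'}(S)>\bar e(S)+\delta|S|\mid G\big)\le\frac{\beta}{\delta^2\ell^d}\le\frac14,\qquad \mathbf P\big(\deg_{F'}(S)>4\beta|S|\mid G\big)\le\frac14 .
\]
The cells of $S$ are good, so $\deg_F(S)\le4\bar d|S|$. With conditional probability at least $1/2$, we therefore have
\begin{equation}\label{eq:signs}
\sigma(S)>\gamma\big(|S|+\deg_E(S)\big),\qquad\text{where }\gamma=\delta/(9\bar d).
\end{equation}
Regard $E$ as a multigraph on the cells. Both sides of \eqref{eq:signs} are additive over the $E$-components of $S$, so one component satisfies \eqref{eq:signs}. It thus suffices to prove that w.h.p.\ no $E$-connected union of cells satisfies \eqref{eq:signs}. If such a union has $k$ cells and $m=\deg_E(S)$, then $m\ge\sigma(S)>\gamma\ell^dk$.

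First let $k\le\log n$. For large $\ell$, the set spans at least $2k$ edges of $F$. The probability that such a set exists is at most
\[
\sum_{1\le k\le\log n}n^{dk}\big(Ck^2\ell^{2d}n^{-9d/10}\big)^{2k}=o(1).
\]

Now let $k>\log n$, and condition on $E$. By Hoeffding's inequality, a given set satisfies \eqref{eq:signs} with probability at most $e^{-\gamma^2m/2}$. At most $\binom m{k-1}$ connected sets with parameters $k,m$ contain a given cell. Indeed, a breadth-first search of the set examines $m$ half-edges, and it is enough to record the $k-1$ that reach a new cell of the set. For large $\ell$,
\[
\sum_{1\le k\le m/(\gamma\ell^d)}\binom m{k-1}\le e^{\gamma^2m/4}.
\]
The total probability is at most $n^d\sum_{m\ge\gamma\ell^d\log n}e^{-\gamma^2m/4}$, which tends to $0$ if $\ell$ is large.
\end{proof}

\subsection{Allocating the remaining volume}

\begin{proof}[Proof of Theorem~\ref{thm:alloc}(2) and (3)]
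For a cell $Q$, define
\[
U_Q=4\bar d|Q|\,\one\{\deg_F(Q)<(\beta_\eps-\delta)|Q|\}+2\vol(Q)\,\one\{\vol(Q)>2\bar d|Q|\}.
\]
Then $\vol(Q\setminus\K)\le U_Q$. By Chernoff's bound, the first event has probability at most $e^{-\delta^2|Q|/(2\beta)}$, and $\mathbf P(\vol(Q)\ge a)\le e^{-ca}$ for $a\ge2\bar d|Q|$. Hence there is $\theta=\theta(\delta)>0$ such that, for all large $\ell$,
\begin{equation}\label{eq:moment}
\mathbf E\big[e^{2\theta U_Q}\big]\le2 .
\end{equation}
In particular, $\mathbf E[\vol(B\setminus\K)]\le\delta|B|/2$ for large $\ell$. Adding an edge affects at most two cells, so \eqref{eq:ES} bounds the variance of $\vol(B\setminus\K)$ by $C\ell^{2d}n^d$. Chebyshev's inequality and a union bound over the boxes prove (2).

The cells met by a connected set are spanned by a tree of edges of $G$. Fix a possible tree $\mathsf t$ on $k$ cells, and let $\mathsf t_Q$ be its degree at $Q$. Conditionally on $\mathsf t\subseteq G$, the graph has the law of $G'\cup\mathsf t$, where $G'$ has law $\mathbf P$. Adding edges can only increase $\deg_F(Q)$. Moreover, for $a,b\ge0$,
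\[
(a+b)\,\one\{a+b>4\bar d|Q|\}\le2a\,\one\{a>2\bar d|Q|\}+2b .
\]
So in $G'\cup\mathsf t$ we have $\vol(Q\setminus\K)\le U_Q(G')+2\mathsf t_Q$. The terms $2\mathsf t_Q$ add up to at most $4k\le\delta\ell^dk/2$.

Finner's inequality \cite{Fin} states that $\mathbf E[\prod_if_i]\le\prod_i\mathbf E[f_i^2]^{1/2}$ for non-negative functions of independent variables, provided each variable affects at most two of the functions. Together with \eqref{eq:moment}, it yields
\[
\mathbf P\Big(\sum_{Q\in\mathsf t}U_Q>\tfrac12\delta\ell^dk+\theta^{-1}(d+1)\log n\Big)\le2^ke^{-\theta\delta\ell^dk/2}\,n^{-d-1}.
\]
By \eqref{eq:trees}, part (3) fails with probability at most
\[
n^{-1}\sum_{k\ge1}\big(2e\bar d(2\ell)^de^{-\theta\delta\ell^d/2}\big)^k .
\]
This is $O(1/n)$ when $\ell$ is large.
\end{proof}

\section{The isoperimetric inequality and the upper bound}\label{sec:upper}

\subsection{Sets with small boundary}
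We first prove an inequality for arbitrary sets, with an error term supported outside the core.

\begin{prop}\label{prop:iso}
On the event of Theorem~\ref{thm:alloc}, every $S\subseteq\T_n$ satisfies
\[
\df(S)\le C\delta\vol(S)+C\vol(S\setminus\K)+C_\delta|\partial S|,
\]
where $C$ does not depend on $\delta$.
\end{prop}
\begin{proof}
Assume first that $S$ is a union of good cells. Write
\[
\bar b(S)=\sum_{x\in S,\ y\notin S}p(x-y)\,\one\{\|x-y\|\ge n^{9/10}\}=\beta_\eps|S|-2\bar e(S).
\]
By Theorem~\ref{thm:alloc}(1),
\begin{equation}\label{eq:quenched}
|\partial S|\ge\deg_F(S)-2e_F(S)\ge\bar b(S)-5\delta|S| .
\end{equation}

For a box $B$, let $w_B(y)=\min_{x\in B}p(x-y)\one\{\|x-y\|\ge n^{9/10}\}$. The diameter of $B$ is at most $3dn^{9/10}$, so \eqref{eq:kernel} gives $\sum_yw_B(y)\ge c$. Each vertex $y$ is separated by the cut $(S,S^c)$ from at least $\min\{|B\cap S|,|B\setminus S|\}$ vertices of $B$. Therefore
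\begin{equation}\label{eq:mean}
2\bar b(S)\ge c\sum_B\min\{|B\cap S|,|B\setminus S|\}.
\end{equation}

We now pass from cardinalities to volumes. If $|B\cap S|\le|B|/2$, we use $\vol(B\cap S)\le4\bar d|B\cap S|$. Otherwise Theorem~\ref{thm:alloc}(2) gives $\vol(B\setminus S)\le4\bar d|B\setminus S|+2\delta|B\cap S|$. With \eqref{eq:quenched} and \eqref{eq:mean}, we obtain
\begin{equation}\label{eq:core}
\df(S)\le C|\partial S|+C\delta|S| .
\end{equation}

For general $S$, let $S^\circ$ be the union of the good cells contained in $S$. Every vertex of $S\setminus S^\circ$ lies outside $\K$ or in a good cell cut by $S$. Hence
\[
\vol(S\setminus S^\circ)\le\vol(S\setminus\K)+4\bar d(2\ell)^d|\partial S| .
\]
Both $\df(S)-\df(S^\circ)$ and $|\partial S^\circ|-|\partial S|$ are at most $\vol(S\setminus S^\circ)$. It remains to apply \eqref{eq:core} to $S^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
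A set $S$ meets at most $\ell^{-d}|S|+|\partial S|$ cells. If it is connected, Theorem~\ref{thm:alloc}(3) gives
\[
\vol(S\setminus\K)\le\delta|S|+C_\delta\big(|\partial S|+\log n\big).
\]
Insert this in Proposition~\ref{prop:iso}, and divide $\delta$ by a constant.
\end{proof}

\subsection{Typical starting points}
For a signed kernel $A$, set $\|A\|_\pi=\sum_{x,y}\pi(x)|A(x,y)|$. This norm is unchanged when $A$ is replaced by its adjoint in $\ell^2(\pi)$. It does not increase when $A$ is multiplied on either side by $P$ or $\Pi$.

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
The case $\tau<d/h$ is Proposition~\ref{prop:unfolded}(1). Let $\tau>d/h$ and $t=\lfloor\tau\log n\rfloor$. All limits of random quantities below are in probability.

Write $f^x_j=P^j(x,\cdot)/\deg$. By Lemma~\ref{lem:entropy} and Proposition~\ref{prop:unfolded}(2), there is a deterministic $j\in[t_0,t)$ with
\[
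\mathbb E\big[\|\nabla f_j^0\|_1^2\big]\le\frac{2\,\mathbb E[\Ent(P^{t_0}(0,\cdot))]}{t-t_0}\longrightarrow0 .
\]
By \eqref{eq:coarea} and Proposition~\ref{prop:iso}, w.h.p.\ every $x$ satisfies
\[
\|P^j(x,\cdot)-P^j\Pi(x,\cdot)\|_{\TV}\le C\delta+CP^j(x,\K^c)+C_\delta\|\nabla f_j^x\|_1 .
\]
Average this over $\pi$. The middle term becomes $C\pi(\K^c)\le C\delta$, and the last term tends to $0$ by \eqref{eq:average}. Since $\Pi$ does not depend on $\delta$, we get $\|P^j-P^j\Pi\|_\pi\to0$.

Multiplying on the left by $P^{t-j}$ gives $\|P^t-P^t\Pi\|_\pi\to0$. Taking adjoints gives $\|P^t-\Pi P^t\|_\pi\to0$. Consequently,
\begin{equation}\label{eq:project}
\|P^t-\Pi P^t\Pi\|_\pi\longrightarrow0 .
\end{equation}

Let $q$ be as in Proposition~\ref{prop:unfolded}(3). Choose a continuous function $\tilde q$ with $\|q-\tilde q\|_{L^1}\le\eta$, and put $A(x,y)=\tilde q((y-x)/n)\,\pi(y)$. For $x\in B$ and $y\in B'$ we have
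\[
\pi(x)\,\Pi P^t\Pi(x,y)=\frac{J_t(B,B')}{\vol(\T_n)}\,\pi(x\mid B)\,\pi(y\mid B'),
\]
and translation invariance gives
\[
\mathbf E[J_t(B,B')]=\bar d\sum_{x\in B}\mathbb P(x+X_t\in B').
\]
The oscillation of $\tilde q((y-x)/n)$ on $B\times B'$ tends to $0$ uniformly. By Lemma~\ref{lem:conc}, replacing all the $J_t(B,B')$ by their means costs $O(n^{d/5+2d/3-d})=o(1)$. The same lemma gives $\pi(B)=(1+o(1))|B|/n^d$. Therefore
\[
\|\Pi P^t\Pi-A\|_\pi\le\sum_z\big|\mathbb P(X_t=z)-n^{-d}\tilde q(z/n)\big|+o(1)\le\eta+o(1).
\]
In the same way, $\sum_y|A(x,y)-\pi(y)|\to\|\tilde q-1\|_{L^1}$ uniformly in $x$. Combining these facts with \eqref{eq:project} and letting $\eta\to0$, we find
\[
\sum_x\pi(x)\,\big|\Delta_t(x)-D(\kappa v\tau)\big|\longrightarrow0 .
\]
W.h.p.\ $\min_x\pi(x)\ge cn^{-d}$, so the uniform average over $x$ also tends to $0$. Translation invariance then gives $\mathbf E|\Delta_t(0)-D(\kappa v\tau)|\to0$.
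\end{proof}

\subsection{Arbitrary starting points}
For an integer $T\ge2$, let $R=T^{-1}\sum_{j\ge0}(1-1/T)^jP^j$ be the kernel of the walk stopped at an independent geometric time.

\begin{prop}\label{prop:local}
Let $T=\lceil Ka_n\rceil$. If $K$ is a large enough constant, then w.h.p.
\[
\max_x\|R(x,\cdot)-R\Pi(x,\cdot)\|_{\TV}\le1/16 .
\]
\end{prop}

We begin with three facts that hold in every dimension. Fix $x$, and let $g=TR(x,\cdot)/\deg$ and $S_a=\{g>a\}$. Then
\begin{equation}\label{eq:green}
g=\frac{\one_x}{\deg(x)}+\Big(1-\frac1T\Big)Pg,\qquad\int_0^\infty\vol(S_a)\,da=T .
\end{equation}

First, every non-empty $S_a$ with $a>0$ is connected and contains $x$. Indeed, the maximum of $g$ on a component not containing $x$ would contradict \eqref{eq:green}.

Second, Lemma~\ref{lem:entropy} and Cauchy--Schwarz give
\begin{equation}\label{eq:gradient}
\|\nabla g\|_1\le\sum_j(1-1/T)^j\|\nabla f_j^x\|_1\le\sqrt{2T\log(1/\pi(x))}\le C\sqrt{T\log n}.
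\end{equation}

Third, let $a,b>0$ and $\psi=\min\{(g-a)_+,b\}$. By \eqref{eq:green}, we have $(I-P)g\le\one_x/\deg(x)$. As $\psi$ is a non-decreasing $1$-Lipschitz function of $g$, summation by parts yields
\begin{equation}\label{eq:energy}
\|\nabla\psi\|_2^2\le2\sum_y\deg(y)\,\psi(y)\,(I-P)g(y)\le2b .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:local} for $d\ge2$]
For $a\ge1$ we have $|S_a|\le T<n$. So $S_a$ misses a hyperplane in each direction, and it can be regarded as a subset of $\mathbb{Z}^d$. The Faber--Krahn inequality of the lattice gives
\[
\sum_y\psi(y)^2\le C|S_a|^{2/d}\,\|\nabla\psi\|_2^2 .
\]
Since $d\ge2$, this and \eqref{eq:energy} imply $b^2|S_{a+b}|\le Cb|S_a|$. Taking for $b$ a large constant and iterating, we get
\[
|S_a|\le CTe^{-ca}\qquad\text{for all }a\ge1 .
\]
Hence there is $a_0\le C\log K$ such that $|S_{a_0}|\le\log n$ and $\int_{a_0}^\infty|S_a|\,da\le C\log n$. Moreover, $S_a$ is empty for $a\ge C\log\log n$. By Lemma~\ref{lem:small},
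\[
\int_{a_0}^\infty\df(S_a)\,da\le\int_{a_0}^\infty\vol(S_a)\,da\le\|\nabla g\|_1+C\log n .
\]
For the lower levels, Theorem~\ref{thm:iso} gives
\[
\int_0^{a_0}\df(S_a)\,da\le\delta T+C_\delta\big(\|\nabla g\|_1+a_0\log n\big).
\]
The events used here do not depend on $x$. By \eqref{eq:coarea} and \eqref{eq:gradient}, w.h.p.\ all $x$ satisfy
\[
\|R(x,\cdot)-R\Pi(x,\cdot)\|_{\TV}\le\delta+C_\delta\big(K^{-1/2}+K^{-1}\log K\big).
\]
Choose $\delta=1/32$, and then $K$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mix}, upper bound]
Choose $\tau>d/h$ with $D(\kappa v\tau)<1/20$, and let $t=\lfloor\tau\log n\rfloor$. By Theorem~\ref{thm:profile} and translation invariance,
\[
\mathbf E\Big[\sum_{x\in B}\deg(x)\Delta_t(x)\Big]=\bar d|B|\big(D(\kappa v\tau)+o(1)\big).
\]
Lemma~\ref{lem:conc} shows that w.h.p.\ $\Pi\Delta_t\le1/16$ on every box. Proposition~\ref{prop:local} then gives $R\Delta_t\le1/8$ everywhere.

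For $j\le T$, monotonicity and convexity of the total variation distance yield
\[
\Delta_{t+T}(x)\le\Delta_{t+j}(x)\le P^j\Delta_t(x).
\]
The times $j\le T$ carry at least half of the weight in $R$. Hence $\Delta_{t+T}\le2R\Delta_t\le1/4$, and so $\Tmix(1/4)\le t+T\le Ca_n$. The bound for general $\eta$ follows from the standard inequality $\Tmix(\eta)\le\lceil\log_2(1/\eta)\rceil\,\Tmix(1/4)$.
\end{proof}

\section{The case $d=1$}\label{sec:d1}

In the upper bound, the assumption $d\ge2$ was used only to prove Proposition~\ref{prop:local}.

\begin{proof}[Proof of Proposition~\ref{prop:local} for $d=1$]
Let $a=g(x)/2=\frac12\max g$, and suppose that $a\ge1$. Since $|S_a|\le T/a<n$, some vertex outside $S_a$ lies within $T/a$ lattice steps of $x$. Apply Cauchy--Schwarz along these steps, and use \eqref{eq:energy} with $b=a$. This gives $a^2\le(T/a)\cdot2a$. So in all cases $\max g\le C\sqrt T$.

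Apply Theorem~\ref{thm:iso} to all non-empty level sets. By \eqref{eq:coarea} and \eqref{eq:gradient},
\[
\|R(x,\cdot)-R\Pi(x,\cdot)\|_{\TV}\le\delta+\frac{C_\delta}{T}\Big(\sqrt{T\log n}+\sqrt T\log n\Big)\le\delta+2C_\delta K^{-1/2}.
\]
Again choose $\delta=1/32$, and then $K$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mix}, lower bound for $d=1$]
Take $\lfloor n/r\rfloor$ disjoint arcs of $r=\lfloor\log n/(8\beta)\rfloor$ vertices. Each arc meets no shortcut with probability at least $e^{-2\beta r}\ge n^{-1/4}$. The number of such arcs has mean at least $n^{3/4}/(2r)$, and its variance is at most $Cn$ by \eqref{eq:ES}. So w.h.p.\ one of them exists.

Start the walk at a maximum of the principal Dirichlet eigenfunction of this arc. It stays in the arc for $t$ steps with probability at least $(1-C/r^2)^t$, while the arc has $\pi$-measure $o(1)$. At $t=\Tmix(\eta)$ we obtain $(1-C/r^2)^t\le2\eta$. Hence $\Tmix(\eta)\ge c\log^2n\,\log(1/\eta)$.
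\end{proof}

\end{document}
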